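\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\core}{core}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{IntroMain}{Theorem~\ref{ThMain}}
\newtheorem*{IntroFormula}{Theorem~\ref{ThFormula}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Nada}[Theorem]{}
\numberwithin{equation}{Theorem}

\title[The lct of a binomial ideal in polynomial time]{Computing the local log canonical threshold of a binomial ideal in polynomial time}
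\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in characteristic zero, the log canonical threshold at a point of any ideal generated by monomials and binomials can be computed in deterministic polynomial time. The same holds for the global threshold of a positively graded ideal. Without a grading, computing the global threshold is NP-hard.

We also extend the formula of Blanco and Encinas to every characteristic $p$. The ranks of the exponent matrices are replaced by $p$-adic absolute values of their minors.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\fa$ be a nonzero ideal on $W=\mathbb{A}^n_k$. In characteristic zero, the log canonical threshold of $\fa$ is the exponent at which its multiplier ideals stop being trivial. It is also the infimum, over all divisors over $W$, of the log discrepancy divided by the order of $\fa$, and this description makes sense in every characteristic. There is a global threshold $\lct(W,\fa)$, and a local threshold $\lct_P(\fa)$ at each point $P$.

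For a monomial ideal, Howald's theorem \cite{How} gives the threshold as the value of a small linear program. Shibuta and Takagi \cite{ST} found such a program, at the origin, for complete intersection binomial ideals containing no monomials and for monomial space curves. Blanco and Encinas \cite[Theorems 5.10 and 5.11]{BE} treated, in characteristic zero, all \emph{m-binomial ideals}, that is, all ideals generated by monomials and binomials. They showed that the threshold is the minimum of an explicit function over the rays of a fan. Their procedure lists these rays, and their bound on the number of rays is exponential in $n$. Recently Shibuta \cite{Shi} computed all multiplier ideals of ideals generated by differences of monomials over $\mathbb{C}$. His algorithm lists the vertices of a subdivision cut out by exponentially many hyperplanes.
\medskip

Our main result is that no such enumeration is needed for the threshold. The number of variables, the number of generators and the number field are all part of the input, and exponents are written in binary.

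\begin{IntroMain}
There is a deterministic polynomial time algorithm which, given monomials and binomials $f_1,\ldots,f_r$ and a point $P$ over a number field, computes $\lct_P\langle f_1,\ldots,f_r\rangle$.
\end{IntroMain}

This also computes $\lct(W,\fa)$ if the generators are homogeneous for some positive weights (Corollary~\ref{CorGraded}), as they are in all examples of \cite[Section 6]{BE}. That hypothesis cannot be dropped unless $\mathrm{P}=\mathrm{NP}$, even for generators of degree two (Theorem~\ref{ThNP}).

Our second result removes the hypothesis on the characteristic from the formula of \cite{BE}. Below, $\alpha_i(v)$ is the order of $f_i$ for the weights $v$, and $\Phi$ is an explicit convex piecewise linear function of the exponents and the characteristic (\ref{DefPhi}). The coefficients enter only through the notion of admissibility (\ref{DefAdm}).

\begin{IntroFormula}
In every characteristic,
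\[
\lct_P(\fa)=\min\{\,|v|+\Phi(y)\mid (v,y)\text{ is admissible at }P,\ \alpha_i(v)+y_i\geq1\ \forall i\,\},
\]
and similarly for $\lct(W,\fa)$. Moreover, $\lct_P(\fa)$ is the value of one linear program.
\end{IntroFormula}

We claim novelty for this theorem only in positive characteristic. In characteristic zero the minimum is a reformulation of \cite[Theorem 5.10]{BE}, and the linear program comes from the summation formula of Musta\c{t}\u{a} and Takagi \cite{MusSum,Tak}. For differences of monomials it can be read off from \cite[(2.2) and Corollary 3.3]{Shi}.
\medskip

The linear program has exponentially many constraints, indexed by subsystems of the binomials which have a common zero in the torus. The difficulty in Theorem~\ref{ThMain} is to find a violated one, since finding a consistent subsystem of maximum weight is NP-hard in general. We show that the Newton polyhedron inequalities make this possible. They force all relevant subsystems to span subspaces of a very restricted kind (Section~\ref{SecHeavy}). An elimination procedure then produces either a violated constraint or a cutting plane for an auxiliary program (Sections~\ref{SecElim} and \ref{SecMain}). This step is inspired by the linear relaxations for labelled graphs in \cite{IWY,LW} and by Knuth's extension of Dijkstra's algorithm \cite{Knu}.

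The algorithm uses the ellipsoid method, and we make no claim about its practical speed. In positive characteristic we obtain polynomial time only under an extra hypothesis, which holds for toric ideals (Proposition~\ref{PropCharp}). The general case there remains open. Section~\ref{SecEx} contains the hardness result and some examples.

\section{Log canonical thresholds}

Throughout, $k$ is algebraically closed of characteristic $p\geq0$, and $T\subset W=\mathbb{A}^n_k$ is the torus. For a vector $v$ we write $|v|$ for the sum of its entries and $v(S)$ for the sum over a set $S$ of indices.

A \emph{valuation} will be $\omega=q\ord_F$, where $q\in\QQ_{\geq0}$ and $F$ is a prime divisor over $W$. Its log discrepancy is $A(\omega)=q(1+\ord_F(dx_1\wedge\cdots\wedge dx_n))$. The trivial valuation has center $W$.

\begin{Definition}
The threshold $\lct(W,\fa)$ is the infimum of $A(\omega)$ over valuations with $\omega(\fa)\geq1$. For $\lct_P(\fa)$ we use only valuations \emph{through} $P$, that is, those whose center contains $P$.
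\end{Definition}

\begin{Lemma}\label{LemJac}
Let $z_1,\ldots,z_n$ generate the field $k(W)$, and write
\[
dx_1\wedge\cdots\wedge dx_n=H\,\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n}.
\]
Then $A(\omega)\geq\omega(H)$, with equality if $\omega$ is monomial in $z_1,\ldots,z_n$.
\end{Lemma}

\begin{proof}
Write each $z_j$ as a unit times a power of a local equation of $F$. This shows that the logarithmic form has at most a simple pole along $F$. It has exactly a simple pole along every divisor which is toric in the $z_j$.
\end{proof}

For $p=0$ the next result follows from \cite[Theorem 3.2]{Tak}. Our proof uses semicontinuity of dimensions of jet spaces, as in \cite{MusJet}, and lets two points of a line collide, as in the factorization spaces of Beilinson and Drinfeld.

\begin{Proposition}\label{PropSum}
Let $f_1,\ldots,f_r$ be any nonzero polynomials vanishing at $P$. Then $\lct_P\langle f_1,\ldots,f_r\rangle$ is the maximum of $|\lambda|$ over all $\lambda\in\RR^r_{\geq0}$ such that
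\begin{equation}\label{EqLC}
\textstyle\sum_i\lambda_i\,\omega(f_i)\leq A(\omega)\qquad\text{for every }\omega\text{ through }P.
\end{equation}
\end{Proposition}

\begin{proof}
For $y\in\ZZ^r_{\geq0}$ and $N\gg0$, consider the jets modulo $t^N$ along which $\ord f_i\geq y_i$ for all $i$. Let $\gamma(y)$ be the codimension of this locus at the constant jet $P$. Its components are stable under $t\mapsto st$. Hence a component contains that jet exactly when the closure of its image in $W$ contains $P$.

By \cite[Theorem A]{Zhu}, an irreducible closed cylinder of arcs not dominating $W$ defines a valuation $\omega=q\ord_F$, with $q\in\ZZ_{>0}$, and has codimension at least $A(\omega)$. Conversely, each such $\omega$ comes from a cylinder of codimension $A(\omega)$. So $\gamma(y)$ is the minimum of $A(\omega)$ over valuations through $P$ with integer $q$ and $\omega(f_i)\geq y_i$ for all $i$.

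Among $n$-tuples $x(t)$ of polynomials of degree $<2N$, let $Z_\epsilon$ be defined by
\[
t^{y_i}(t-\epsilon)^{y'_i}\ \text{ divides }\ f_i(x(t)),\qquad i=1,\ldots,r.
\]
These are the fibers of a closed family over the $\epsilon$-line, and all contain the constant map $P$. The codimension at $P$ is $\gamma(y+y')$ for $\epsilon=0$. For $\epsilon\neq0$ it is $\gamma(y)+\gamma(y')$, by the Chinese remainder theorem. Semicontinuity of fiber dimension gives $\gamma(y+y')\leq\gamma(y)+\gamma(y')$.

Therefore
\[
\bar\gamma(y)=\lim_{m\to\infty}\gamma(my)/m=\inf\{A(\omega)\mid\omega\text{ through }P,\ \omega(f_i)\geq y_i\ \forall i\}
\]
extends to a finite, monotone, sublinear function on $\RR^r_{\geq0}$. A subgradient $\lambda$ at $\one$ is nonnegative, satisfies (\ref{EqLC}), and has $|\lambda|=\bar\gamma(\one)=\lct_P$. Conversely, (\ref{EqLC}) implies $|\lambda|\leq\lct_P$.
\end{proof}

\section{Formula of lct in any characteristic}

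Let $\fa=\langle f_1,\ldots,f_r\rangle$ with $f_i=x^{a_i}-c_ix^{b_i}$. For a monomial we take $c_i=0$ and $b_i=a_i$. Let $E_0$ be the set of the other indices, for which $c_i\neq0$ and $a_i\neq b_i$. Set
\[
m_i=a_i-b_i,\qquad\alpha_i(v)=\min\{a_i\cdot v,\ b_i\cdot v\},
\]
and let $\rho(S)$ be the rank of $(m_i)_{i\in S}$.

Let $|\cdot|_p$ be the $p$-adic absolute value, or the trivial one if $p=0$. For an element of a lattice, let $\|\cdot\|$ be the largest absolute value $|\cdot|_p$ of its coordinates. This does not depend on the basis.

\begin{Definition}\label{DefPhi}
For a sequence $I=(i_1,\ldots,i_q)$ with $m_{i_1},\ldots,m_{i_q}$ linearly independent, let $\beta^I\in\QQ^r$ be zero outside $I$ and
\[
\beta^I_{i_l}=\frac{\|m_{i_1}\wedge\cdots\wedge m_{i_l}\|}{\|m_{i_1}\wedge\cdots\wedge m_{i_{l-1}}\|}.
\]
This is the norm of $m_{i_l}$ modulo the saturated lattice spanned by its predecessors. For $y\in\RR^r_{\geq0}$ set $\Phi(y)=\max_I\beta^I\cdot y$.
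\end{Definition}

If $p=0$, then $\Phi(y)$ is the largest weight of an independent set, so that
\begin{equation}\label{EqLovasz}
\Phi(y)=\int_0^\infty\rho(\{i\mid y_i>t\})\,dt.
\end{equation}

\begin{Lemma}\label{LemGreedy}
Let $y\in\RR^r_{\geq0}$ and $q=\rho(\supp y)$. There are $i_1,\ldots,i_q\in\supp y$ and a basis $e_1,\ldots,e_n$ of $\ZZ^n$ with the following properties, where $m_i=\sum_ln_{i,l}e_l$ and $\sigma_l=y_{i_l}|n_{i_l,l}|_p$.
\begin{enumerate}
\item For $l\leq q$, the vectors $e_1,\ldots,e_l$ and $m_{i_1},\ldots,m_{i_l}$ span the same space.
\item $y_i|n_{i,l}|_p\leq\sigma_l$ for all $i$ and all $l\leq q$.
\item $\Phi(y)=\sigma_1+\cdots+\sigma_q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $i_l$ maximizing $y_i\|m_i\|$ in $\ZZ^n/\langle e_1,\ldots,e_{l-1}\rangle$, and let $e_l$ lift the primitive vector in the direction of $m_{i_l}$. This gives (1), (2) and $\sigma_1\geq\cdots\geq\sigma_q$. It also gives $\Phi(y)\geq\sum\sigma_l$.

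Put $\sigma_l=0$ for $l>q$. For any sequence $I$ and any $l$ of its elements, forming a set $G$,
\[
\prod_{i\in G}y_i\beta^I_i\ \leq\ \Big\|\bigwedge_{i\in G}m_i\Big\|\prod_{i\in G}y_i\ \leq\ \sigma_1\cdots\sigma_l.
\]
The first inequality holds because deleting predecessors cannot decrease $\beta^I_i$. The second follows from (2) by expanding the minors. For nonincreasing sequences of nonnegative numbers, domination of all initial products implies domination of the sums \cite{Wey}. Hence $\beta^I\cdot y\leq\sum\sigma_l$.
\end{proof}

\begin{Definition}\label{DefAdm}
For $S\subset E_0$ let $Z_S\subset T$ be the zero set of the $f_i$, $i\in S$. We say that $S$ is \emph{admissible} at $P$ if $P\in\overline{Z_S}$. A pair $(v,y)\in\RR^n_{\geq0}\times\RR^r_{\geq0}$ is \emph{admissible} at $P$ if
\begin{itemize}
\item $\supp y$ is a subset of $E_0$ admissible at $P$,
\item $m_i\cdot v=0$ for $i\in\supp y$, and
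\item $v_j=0$ whenever $P_j\neq0$.
\end{itemize}
\end{Definition}

The set $Z_S$ is a finite union of cosets of a subtorus. By the orbit--cone correspondence, $S$ is admissible if and only if
\begin{equation}\label{EqLimit}
P=\lim_{t\to0}t^{v^0}\xi\quad\text{for some }\xi\in Z_S\text{ and }v^0\in\ZZ^n_{\geq0}\text{ with }m_i\cdot v^0=0\ \ \forall i\in S.
\end{equation}

\begin{Proposition}\label{PropVal}
\begin{enumerate}
\item Let $\omega$ be a valuation through $P$. Set $v_j=\omega(x_j)$ and $y_i=\omega(f_i)-\alpha_i(v)$. Then $(v,y)$ is admissible at $P$ and $A(\omega)\geq|v|+\Phi(y)$.
\item For every rational pair $(v,y)$ admissible at $P$, there is a valuation $\omega$ through $P$ with $\omega(x_j)=v_j$, $\omega(f_i)\geq\alpha_i(v)+y_i$ and $A(\omega)=|v|+\Phi(y)$. It is monomial in suitable generators of $k(W)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
If $\omega(\zeta-1)$ and $\omega(\zeta'-1)$ are positive and $N\neq0$ is an integer, then
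\begin{equation}\label{EqOrders}
\omega(\zeta\zeta'-1)\geq\min\{\omega(\zeta-1),\omega(\zeta'-1)\},\qquad\omega(\zeta^N-1)=\frac{\omega(\zeta-1)}{|N|_p}.
\end{equation}
In both parts let $S=\supp y$ and use the notation of Lemma~\ref{LemGreedy}.

(1) For $i\in S$ we have $m_i\cdot v=0$ and $\omega(x^{m_i}/c_i-1)=y_i$. For $l\leq q$, a power of $x^{e_l}$ has residue in $k^*$, so $x^{e_l}$ has a residue $\chi_l\in k^*$. The binomials defining the closure of the coset $\{x^{e_l}=\chi_l,\ l\leq q\}\subset Z_S$ have positive value. So this closure contains $P$, and $(v,y)$ is admissible.

Set $z_l=x^{e_l}/\chi_l-1$ for $l\leq q$ and $z_l=x^{e_l}$ for $l>q$. We show $\omega(z_l)\geq\sigma_l$ by induction on $l\leq q$. For $i=i_l$,
\[
(1+z_l)^{n_{i,l}}=(x^{m_i}/c_i)\prod_{j<l}(1+z_j)^{-n_{i,j}}.
\]
By Lemma~\ref{LemGreedy}(2), each factor on the right differs from $1$ by an element of value at least $y_i$. So (\ref{EqOrders}) gives $\omega(z_l)\geq\sigma_l$. Now apply Lemma~\ref{LemJac}, in which $H=\pm x_1\cdots x_n\prod_{l\leq q}z_l/(1+z_l)$.

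(2) Take $\xi$ and $v^0$ as in (\ref{EqLimit}). Complete $e_1,\ldots,e_q$ so that $e_1,\ldots,e_{q'}$ span the same space as the $m_i$, $i\in S$, together with the unit vectors of the nonzero coordinates of $P$. Set $z_l=x^{e_l}/\xi^{e_l}-1$ for $l\leq q'$ and $z_l=x^{e_l}$ otherwise. Let $\omega_\epsilon$ be monomial in the $z_l$, with weights
\[
\sigma_l\quad(l\leq q),\qquad\epsilon\quad(q<l\leq q'),\qquad(v+\epsilon v^0)\cdot e_l\quad(l>q').
\]
For $\epsilon>0$ its center is $P$. By continuity, $\omega=\omega_0$ has value zero on every polynomial not vanishing at $P$, so it passes through $P$. The other assertions follow from (\ref{EqOrders}) and Lemmas~\ref{LemGreedy} and \ref{LemJac}.
\end{proof}

A bar will denote projection to the coordinates $j$ with $P_j=0$.

\begin{Theorem}\label{ThFormula}
Let $\fa$ be an m-binomial ideal, in any characteristic, vanishing at $P$.
\begin{enumerate}
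\item $\lct_P(\fa)$ is the minimum of $|v|+\Phi(y)$ over the pairs admissible at $P$ with $\alpha_i(v)+y_i\geq1$ for all $i$. The same minimum over the pairs admissible at some point is $\lct(W,\fa)$. Both thresholds are rational and are attained by divisors.
\item $\lct_P(\fa)$ is the maximum of $|\lambda|$, where $\lambda=\mu+\nu$ with $\mu,\nu\in\RR^r_{\geq0}$, subject to
\begin{gather}
\textstyle\sum_i(\mu_i\bar a_i+\nu_i\bar b_i)\leq\one,\label{EqNewton}\\
\lambda\cdot y\leq\Phi(y)\quad\text{for all }y\geq0\text{ with support admissible at }P.\label{EqRank}
\end{gather}
If $p=0$, then {\rm(\ref{EqRank})} says that $\lambda(S)\leq\rho(S)$ for all $S$ admissible at $P$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The pairs in (1) form a finite union of rational polyhedra, so the minimum is attained at a rational pair. Now (1) follows from Proposition~\ref{PropVal}.

By the same proposition, (\ref{EqLC}) says that $\sum\lambda_i(\alpha_i(v)+y_i)\leq|v|+\Phi(y)$ for all admissible pairs. It suffices to test the pairs $(v,0)$ and $(0,y)$. The latter give (\ref{EqRank}). By Farkas' lemma, the former say that $\lambda=\mu+\nu$ for some $\mu,\nu\geq0$ satisfying (\ref{EqNewton}). So (2) follows from Proposition~\ref{PropSum} and (\ref{EqLovasz}).
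\end{proof}

\section{Heavy sets}\label{SecHeavy}

In this section and the next, $p=0$. After reordering and rescaling the variables, we assume that $P=(0,\ldots,0,1,\ldots,1)$, with $n_0$ zeros. Write $m_i=(\bar m_i,m'_i)$. Let $L_S\subset\QQ^{n_0}$ be the span of $(\bar m_i)_{i\in S}$, and set $\bar\rho(S)=\dim L_S$. \emph{Bases} and \emph{circuits} of indices refer to the vectors $\bar m_i$.

By (\ref{EqLimit}), $S$ is admissible if and only if some strictly positive vector is orthogonal to $L_S$ and the equations $\xi^{\bar m_i}=c_i$, $i\in S$, have a solution in $(k^*)^{n_0}$.

Fix rational $\mu,\nu\geq0$ satisfying (\ref{EqNewton}), with common denominator $D$, and set $\lambda=\mu+\nu$. We call $S$ \emph{violated} if it is admissible and $\lambda(S)>\rho(S)$. Our task is to find a violated set if there is one. From now on, ``compute'' means compute in polynomial time.

\begin{Definition}
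A set $S\subset E_0$ is \emph{heavy} if $\lambda(S\setminus S')>\bar\rho(S)-\bar\rho(S')$ for all $S'\subsetneq S$.
\end{Definition}

\begin{Lemma}\label{LemHeavy}
\begin{enumerate}
\item Every inclusion-minimal violated set is heavy.
\item Every $F\subset E_0$ has a largest heavy subset $\core(F)$, which can be computed. In particular, unions of heavy sets are heavy.
\item If $S$ is heavy, one can compute bases $B$ of $S$ and numbers $\eta_B>0$ with $\sum\eta_B\one_B\leq\lambda$ and $\sum\eta_B>1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Subsets of admissible sets are admissible. So minimality gives $\lambda(S\setminus S')>\rho(S)-\rho(S')\geq\bar\rho(S)-\bar\rho(S')$.

(2) The function $\varphi=\lambda-\bar\rho$ is supermodular. Its smallest maximizer $F_0$ on subsets of $F$ is heavy, and is found by submodular minimization \cite{GLS}. If $S\subset F$ were heavy and not contained in $F_0$, then $\varphi(S\cup F_0)-\varphi(F_0)\geq\varphi(S)-\varphi(S\cap F_0)>0$, which is impossible.

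(3) The vector $\lambda'=\lambda/(1+\frac1{nD})$ satisfies $\lambda'(S\setminus S')\geq\bar\rho(S)-\bar\rho(S')$ for all $S'\subset S$. These inequalities say that $\lambda'$ dominates a convex combination of bases of $S$, and such a combination can be computed. These are results of Edmonds and Cunningham, see \cite[Chapters 40 and 44]{Sch}.
\end{proof}

\begin{Definition}
Let $E\subset E_0$ be a fixed set, for the moment $E=E_0$. For a linear functional $g$ and $S\subset E$, write $g(i)=g(\bar m_i)$ and
\[
h_S(g)=\sum_{i\in S}\big(\mu_i\,g(i)^++\nu_i\,g(i)^-\big),\qquad h=h_E.
\]
Here $a^{\pm}=\max\{\pm a,0\}$. We call $g$ \emph{integral} if $g(i)\in\ZZ$ for all $i\in E$, and \emph{short} if in addition $h(g)\leq1$.

Functionals $g_0,\ldots,g_q$, with $q\geq1$, form a \emph{positive circuit} on a space $V$ if their restrictions to $V$ have rank $q$ and satisfy $\sum v_jg_j=0$ with all $v_j>0$.
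\end{Definition}

The functions $h_S$ are sublinear, and the coordinate functionals are short by (\ref{EqNewton}). Given a positive circuit on $L_S$ and $i\in S$, put
\[
d_i=\sum_jv_j\,g_j(i)^+=\sum_jv_j\,g_j(i)^-.
\]
Then
\begin{equation}\label{EqDegree}
\sum_jv_jh_S(g_j)=\sum_{i\in S}\lambda_id_i.
\end{equation}

\begin{Lemma}\label{LemDegree}
Consider a positive circuit on $L_S$ and a basis $B$ of $S$.
\begin{enumerate}
\item If $g_1,\ldots,g_q$ are integral, then $d(B)\geq v_1+\cdots+v_q$.
\item If all $g_j$ are integral and $d(B)<|v|$, then exactly $q$ elements $b\in B$ have $d_b\neq0$, and every $v_j$ is an integer multiple of $\min_lv_l$.
\item If all $g_j$ are integral and $v$ is a primitive integer vector, then $d(B)\geq|v|-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The matrix $(g_j(b))$, with $b\in B$ and $1\leq j\leq q$, has a nonzero $q\times q$ minor. Its rows can be labelled $b(1),\ldots,b(q)$ so that $g_j(b(j))\neq0$. Then $d_{b(j)}\geq v_j$, which proves (1).

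For (2) we may assume that $v_0$ is the smallest entry. Any further $b$ with $d_b\neq0$ would contribute at least $v_0$, so there is none. For the same reason $d_{b(j)}<v_j+v_0$. Hence $g_j(b(j))=\pm1$, and no other $g_l(b(j))$ has the same sign. Thus
\[
v_j=\sum_{l\neq j}|g_l(b(j))|\,v_l.
\]
Suppose that some entries are not multiples of $v_0$, and let $J$ index the smallest of these. For $j\in J$ the last equation must read $v_j=v_l$ with $l\in J$. So the rows $b(j)$, $j\in J$, are supported on $J$ and each has sum zero. They are therefore dependent, a contradiction.

If $d(B)<|v|$ in (3), then $\min_l v_l=1$ by (2), and we apply (1).
\end{proof}

\begin{Lemma}\label{LemCorrect}
Let $S\subset E$ be heavy, and let $\mathcal C$ be a cone generated by finitely many short functionals. Suppose that $g$ minimizes $h$ on $g+\mathcal C$, and that some element of $g+\mathcal C$ vanishes on $L_S$. Then $g$ vanishes on $L_S$.
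\end{Lemma}

\begin{proof}
Suppose not. By Carath\'eodory's theorem there are generators $g_1,\ldots,g_q$ of $\mathcal C$, independent on $L_S$, and $v_j>0$ such that $g'=g+\sum v_jg_j$ vanishes on $L_S$. Together with $g_0=g$ and $v_0=1$ they form a positive circuit on $L_S$. By (\ref{EqDegree}),
\[
h(g')=h_{E\setminus S}(g')\leq h(g)+\sum_{j\geq1}v_j-\sum_{i\in S}\lambda_id_i.
\]
By Lemmas~\ref{LemHeavy}(3) and \ref{LemDegree}(1), this is less than $h(g)$, a contradiction.
\end{proof}

\begin{Nada}\label{Reduction}
Compute a minimizer $v^*$ of $h_{E_0}$ on $\one+\QQ^{n_0}_{\geq0}$, by linear programming. A minimal violated set $S$ is heavy, and some vector in $v^*+\QQ^{n_0}_{\geq0}$ is orthogonal to $L_S$. So $v^*$ is orthogonal to $L_S$, by Lemma~\ref{LemCorrect}. From now on we take
\[
E=\core\{i\in E_0\mid\bar m_i\cdot v^*=0\},\qquad L=L_E.
\]
The set $E$ is heavy and contains all minimal violated sets. Functionals and annihilators will be taken in $L^*$.
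\end{Nada}

\begin{Lemma}\label{LemSplit}
\begin{enumerate}
\item For heavy $S\subset E$, one can compute short functionals which generate $L_S^\perp$ as a cone.
\item One can compute a set $\mathcal G\subset L^*$ such that, for every heavy $S\subset E$, the space $L_S^\perp$ is spanned by elements of $\mathcal G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) After adding a multiple of $v^*$, each element of $L_S^\perp$ is represented by a vector of the cone $\{v\geq0\mid v\perp L_S\}$. Do this for the elements of a basis and their negatives, and decompose each along extreme rays of this cone.

Let $v$ be the primitive vector of such a ray. Either it is a coordinate functional, or its support is a positive circuit of coordinate functionals on $L_S$. In the second case, (\ref{EqDegree}) and Lemmas~\ref{LemHeavy}(3) and \ref{LemDegree}(3) give
\[
h(v)=h_{E\setminus S}(v)\leq|v|-\sum_{i\in S}\lambda_id_i\leq1.
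\]
In both cases $v$ is short.

(2) Apply Lemma~\ref{LemHeavy}(3) to $E$, and let $\mathcal G$ be the union of the bases dual to the resulting bases $B$. By (1), $L_S^\perp$ is spanned by positive circuits on $L$ consisting of short functionals. For such a circuit, (\ref{EqDegree}) gives $\sum\eta_Bd(B)\leq|v|$, so $d(B)<|v|$ for some $B$. By Lemma~\ref{LemDegree}(2), the circuit vanishes on all but $q$ elements of $B$. Its span has dimension $q$, so it equals the span of the corresponding $q$ dual vectors.
\end{proof}

The next result expresses the rank of a heavy set as a linear function of a few $0/1$ variables.

\begin{Proposition}\label{PropLinear}
One can compute subspaces $M_1,\ldots,M_{l_0}$, each spanned by a heavy subset of $E$, and positive integers $\delta_l$ such that
\begin{equation}\label{EqLinear}
\bar\rho(S)=\sum_{l\,:\,L_S\not\subset M_l}\delta_l\qquad\text{for every heavy }S\subset E.
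\end{equation}
Here $\delta_l=\dim N_l/N_{l-1}$, where $N_l=M_1^\perp+\cdots+M_l^\perp$, and $N_{l_0}=L^*$.
\end{Proposition}

\begin{proof}
For $g\in\mathcal G$, let $M(g)$ be the span of $\core\{i\in E\mid g(i)=0\}$. As long as $N_{l-1}\neq L^*$, let $M_l$ have the largest dimension among the $M(g)$ with $g\in\mathcal G\setminus N_{l-1}$.

Let $S$ be heavy, and suppose that $L_S^\perp\cap N_l$ contains some $g_0\notin N_{l-1}$. We claim that $L_S\subset M_l$. Let $g$ minimize $h$ on $g_0+N_{l-1}$. This coset meets both $L_S^\perp$ and $M_l^\perp$, and $N_{l-1}$ is a cone generated by short functionals. By Lemma~\ref{LemCorrect}, $g$ vanishes on $V=L_S+M_l$. Since $V$ is spanned by a heavy set and $g\notin N_{l-1}$, some $g'\in\mathcal G\setminus N_{l-1}$ vanishes on $V$. Then $M_l\subset V\subset M(g')$, and maximality proves the claim.

So the image of $L_S^\perp\cap N_l$ in $N_l/N_{l-1}$ is everything if $L_S\subset M_l$, and is zero otherwise. Summing dimensions gives (\ref{EqLinear}).
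\end{proof}

\section{Elimination}\label{SecElim}

Let $X_l$ be a set of short functionals generating $M_l^\perp$ as a cone. In this section we are given rational numbers $t_1,\ldots,t_{l_0}\in[0,1]$. Each $g$ in the disjoint union of the $X_l$ receives the \emph{level} $t_g=t_l$, where $g\in X_l$. We are also given a rational $y\in[0,1]^E$ such that
\begin{equation}\label{EqLevel}
y_i\leq t_g\qquad\text{whenever }g(i)\neq0.
\end{equation}

\begin{Nada}
We choose a sequence of \emph{blocks}. Let $N\neq L^*$ be the span of the blocks chosen so far, and let $\theta$ be the least level of a functional outside $N$. The functionals of level at most $\theta$ generate a subspace as a cone. So those outside $N$ contain a positive circuit $K$ on $N^\perp$, which can be computed. This is the next block. All its members have level $t_K=\theta$.

The blocks of level at most $\theta$ span $\sum_{t_l\leq\theta}M_l^\perp$, which has codimension at most $\sum_{t_l>\theta}\delta_l$. Integrating over $\theta$, we get
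\begin{equation}\label{EqBudget}
A_0:=\sum_K(|K|-1)\,t_K\ \leq\ \sum_l\delta_lt_l.
\end{equation}

Let $X$ be the union of the blocks. We call its elements \emph{variables}, and use them to embed $L$ in $\QQ^X$. By construction,
\begin{equation}\label{EqSigns}
\parbox{0.78\textwidth}{a nonzero vector of $L$ has entries of both signs in the first block on which it does not vanish.}
\end{equation}
The image of $\bar m_i$ is an integer vector $\tilde m_i=\tilde a_i-\tilde b_i$, where $\tilde a_i$ and $\tilde b_i$ are its positive and negative parts. We call these the two \emph{sides} of $i$. The unit vectors of $\ZZ^X$ are denoted $\epsilon_j$.
\end{Nada}

\begin{Definition}\label{DefProc}
A \emph{state} consists of
\begin{itemize}
\item a number $\theta\in[0,1]$, a set $R\subset X$ meeting every block, and a set $B\subset E$,
\item a projection $\pi:\ZZ^X\to\ZZ^R$ whose kernel has basis $(\tilde m_b)_{b\in B}$,
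\item a vector $v\in\QQ^X_{\geq0}$ orthogonal to this kernel, and so determined by $v|_R$.
\end{itemize}
A variable of $R$ is \emph{frozen} if it is the only one of its block in $R$, and \emph{live} otherwise. An index $i\in E$ is \emph{open} if $\pi(\tilde m_i)\neq0$, and \emph{closed} otherwise. A side $a$ of an open index $i$ is \emph{linear} if the live entries of $\pi(a)$ have sum $1$, and \emph{tight} if $y_i=v\cdot a+\theta$.

Start with $\theta=1$, $R=X$, $B=\emptyset$ and $v=0$, and repeat the following moves.

\emph{Pivot.} Suppose that an open index $i$ has a tight linear side $a$. Let $a'$ be its other side and $j$ the live variable in $\pi(a)$. Record $\kappa_j=v_j+\theta$. Add $i$ to $B$, remove $j$ from $R$, and compose $\pi$ with the substitution
\[
\epsilon_j\longmapsto\epsilon'_j=\epsilon_j+\pi(a'-a).
\]
Keep $\theta$ and the entries of $v$ on the new $R$.

\emph{Descent.} If there is no pivot and $\theta>0$, decrease $\theta$ at rate $1$. Meanwhile, for each block $K$ which has $t_K\geq\theta$ at the start of the move, increase $v_j$ for $j\in K\cap R$ at rate $1-1/|K\cap R|$. Stop when a pivot becomes available, or when $\theta$ reaches a new level or $0$.

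The procedure ends when neither move applies.
\end{Definition}

\begin{Lemma}\label{LemProc}
The procedure is well defined, runs in polynomial time, and has the following properties at every state.
\begin{enumerate}
\item Each $\pi(\epsilon_l)$ has nonnegative live entries. If $t_l\geq\theta$, it involves only variables of level at least $\theta$. If $t_l<\theta$, then $l\in R$.
\item $y_i\leq v\cdot a+\theta$ for each side $a$ of each open index $i$.
\item The entries of $v$ never decrease, and frozen entries never change.
\item $\sum_{j\notin R}\kappa_j+\sum_{j\in R}v_j+\sum_K(|K\cap R|-1)\min\{\theta,t_K\}=A_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All properties hold initially. If $i$ is open, then $\pi(\tilde m_i)$ is a nonzero vector of $L$, so it has live entries of both signs by (\ref{EqSigns}). By (1), the image of each side contains a live variable.

Consider a pivot. The only possible positive live entry of $\pi(a-a')$ is at $j$, so $\pi(a')_j=0$. Hence $\epsilon'_j$ does not involve $j$ and has nonnegative live entries. By (2) and tightness, $v\cdot\epsilon'_j\geq v_j$. Since $y_i\geq\theta$, condition (\ref{EqLevel}) shows that only levels at least $\theta$ are involved. Each $v_l$ increases by $\pi(\epsilon_l)_j(v\cdot\epsilon'_j-v_j)\geq0$. This gives (1)--(3), and (4) follows from the definition of $\kappa_j$.

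In a descent only (2) needs proof. For linear sides it follows from the stopping rule. Let $a$ be a side which is not linear. If it involves a level below the initial $\theta$, then $y_i\leq\theta$ throughout the move, by (\ref{EqLevel}). Otherwise every live variable of $\pi(a)$ grows at rate at least $1/2$, so $v\cdot a$ grows at rate at least $1$.

There are at most $|X|$ pivots and $2|X|+1$ descents. The matrix $(\tilde m_b)_{b\in B}$ has minor $\pm1$ on the columns $X\setminus R$, so the entries of $\pi$ have polynomial size by Cramer's rule. The entries of $v|_R$ lie in $[0,1]$. Each descent multiplies a common denominator of $\theta,v,y,t$ by an integer bounded in terms of $\pi$ and the rates. So all numbers have polynomial size.
\end{proof}

Suppose that $i\notin B$ is closed at the end. Let $C_i$ be the unique circuit in $B\cup\{i\}$. Let $o_i$ be the value of $v\cdot\tilde a_i=v\cdot\tilde b_i$ at the first state where $i$ is closed. Among the sets $J\subset X$ which restrict to a basis of $L_{C_i}^*$, let $J_i$ minimize $t(J)$. Set
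\[
\ell_i=y(C_i)-t(J_i).
\]

\begin{Lemma}\label{LemCircuit}
We have $\ell_i\geq y_i-o_i$.
\end{Lemma}

\begin{proof}
At each state we define functionals $\psi_j$ on $\QQ^X$ and weights $w_j$. For $j\in R$, let $\psi_j$ be the $j$-th entry of $\pi$, and $w_j=\min\{\theta,t_j\}$. For $j\notin R$, let $\psi_j$ be the $j$-th entry of the projection in use just before $j$ was removed, and $w_j=\kappa_j-v_j$.

Put $U=L_{C_i}$, and let $\supp U\subset X$ be the set of variables not vanishing on $U$. Let $\deg U$ be the minimum of $w(J)$ over sets $J$ such that $(\psi_j)_{j\in J}$ restricts to a basis of $U^*$. By the greedy algorithm, it depends only on the spaces spanned by $\{\psi_j|_L\mid w_j\leq c\}$, for $c\in\RR$. We claim that
\[
\deg U+v(\supp U)
\]
never decreases. Initially it equals $t(J_i)$.

We split the moves into steps of one kind. In such a step the $\psi_j$ are fixed, $v$ increases by some $\Delta\geq0$, and $w_j$ decreases by $\Delta_j$ for all $j$ in a set $X'$ which suffices to compute $\deg U$.

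A pivot first adds multiples of $\psi_j$ to other functionals of the same weight $\theta$, which does not change $\deg U$. The rest of it is such a step, with $X'=X$ and $\Delta=0$ on the new $R$.

For a descent, let $X'$ omit one variable of $K\cap R$ for each block $K$. By (\ref{EqSigns}), each omitted $\psi_j|_L$ is a combination of retained ones of no larger weight. So $X'$ suffices. The vector of rates is the average, over all such $X'$, of the indicator vector of $X'\cap R$ on the blocks that move. So the descent has the same effect as a sequence of steps, one for each $X'$.

In any step, $\psi_j(\epsilon_l)\neq0$ implies $\Delta_l\geq\Delta_j$. To see this, assume $\Delta_j>0$, and let $\pi'$ be the projection defining $\psi_j$. Then $j$ is live for $\pi'$, while $\Delta$ vanishes on $\ker\pi'$ and on the variables frozen for $\pi'$. So $\Delta_l=\Delta\cdot\pi'(\epsilon_l)\geq\Delta_j$, by Lemma~\ref{LemProc}(1). If $(\psi_j)_{j\in J}$ restricts to a basis of $U^*$, the Cauchy--Binet formula gives an injection $j\mapsto l(j)$ of $J$ into $\supp U$ with $\psi_j(\epsilon_{l(j)})\neq0$. Hence $\Delta(J)\leq\Delta(\supp U)$, which proves the claim.

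Now consider the first state where $i$ is closed. For $b\in C_i\setminus\{i\}$, let $j(b)$ be the variable removed with $b$. At that pivot, the tight side of $b$ projected to $\epsilon_{j(b)}$ plus frozen terms. Therefore $y_b-v\cdot\tilde a_b=w_{j(b)}$. The matrix $(\psi_{j(b)}(\tilde m_{b'}))$ is triangular with diagonal entries $\pm1$, so $\sum_bw_{j(b)}\geq\deg U$. Every variable of $\supp U$ occurs in at least two members of the circuit, so
\[
\sum_{c\in C_i}v\cdot\tilde a_c=\frac12\sum_{c\in C_i}v\cdot(\tilde a_c+\tilde b_c)\geq v(\supp U).
\]
Adding up, $y(C_i)\geq\deg U+v(\supp U)+y_i-o_i\geq t(J_i)+y_i-o_i$.
\end{proof}

For closed $i\notin B$, write $\bar m_i=\sum_{b\in B}n_b\bar m_b$ with $n_b\in\ZZ$, and set
\[
\hat c_i=c_i\prod_bc_b^{-n_b},\qquad\hat m_i=m'_i-\sum_bn_bm'_b.
\]
Let $G$ be the set of closed $i\notin B$ with $\hat c_i=1$. The set $B\cup G$ is admissible: $v^*$ is orthogonal to it, and any solution of $\xi^{\bar m_b}=c_b$, $b\in B$, also solves the equations indexed by $G$.

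\begin{Proposition}\label{PropRound}
Let $s\geq0$, and suppose that
\begin{enumerate}
\item $\lambda\cdot y>s+A_0$,
\item $\ell_i\leq0$ for every closed $i\notin B\cup G$,
\item $\sum_{i\in I}\ell_i\leq s$ for every $I\subset G$ with $(\hat m_i)_{i\in I}$ linearly independent.
\end{enumerate}
Then $B\cup G$ contains a violated set.
\end{Proposition}

\begin{proof}
Take new variables $Y_j$, $j\in X$, and $u=(u_1,\ldots,u_{n-n_0})$. For $i\in E$ put
\[
F_i=Y^{\tilde a_i}-c_iu^{-m'_i}Y^{\tilde b_i}.
\]
We construct a valuation $\omega$ over the affine space with coordinates $(Y,u)$. It will have $\omega(u_j)=0$, so that denominators in $u$ are harmless.

At each state, let $\Pi$ be the substitution which expresses every $Y_l$ in terms of $u$ and $(Y_j)_{j\in R}$ by solving the equations $F_b=0$, $b\in B$. Thus $\Pi(Y^a)$ is $Y^{\pi(a)}$ times a Laurent term in $u$. A pivot replaces $Y_j$ by $\gamma Y^{\epsilon'_j}$ for such a term $\gamma$, and we set $z_j=Y_j-\gamma Y^{\epsilon'_j}$.

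By (3) and Proposition~\ref{PropVal}(2), there is a valuation on $k(u)$, monomial in suitable generators, with log discrepancy at most $s$, with $\omega(u_j)=0$, and with $\omega(u^{\hat m_i}-1)\geq\ell_i$ for $i\in G$. Extend it monomially by
\[
\omega(z_j)=\kappa_j\quad(j\notin R),\qquad\omega(Y_j)=v_j\quad(j\in R),
\]
where $R$ and $v$ belong to the final state.

At every state $\omega(Y_j)\geq v_j$ for $j\in R$, with equality for frozen $j$. This follows by backward induction from $Y_j=z_j+\gamma Y^{\epsilon'_j}$ and $v\cdot\epsilon'_j\geq v_j$. In particular $\omega$ has a center on the affine space, and $\omega(\Pi(Y^a))\geq v\cdot a$ for all $a\in\ZZ^X_{\geq0}$. The change from the $Y_j$ to the $z_j$ is triangular with Jacobian $1$. So Lemmas~\ref{LemJac} and \ref{LemProc}(4) give
\[
A(\omega)\leq A_0+s<\lambda\cdot y.
\]

Let $a$ be a side of an open index $i$. A pivot changes $\Pi(Y^a)$ by an element of value at least $v\cdot a+\theta\geq y_i$, because $\omega(z_j)=v_j+\theta$. Hence $\omega(Y^a-\Pi(Y^a))\geq y_i$ up to and including the first state where $i$ is closed. There are four cases.
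\begin{itemize}
\item If $i$ never closes, then $\omega(Y^a)\geq y_i$ for both sides, by Lemma~\ref{LemProc}(2) at $\theta=0$.
\item If $i\notin B\cup G$ closes, the same holds, since $o_i\geq y_i-\ell_i\geq y_i$.
\item If $i\in B$, then $\Pi(F_i)=0$, so $\omega(F_i)\geq y_i$.
\item If $i\in G$, then $\Pi(F_i)=\Pi(Y^{\tilde a_i})(1-u^{-\hat m_i})$ has value at least $o_i+\ell_i\geq y_i$. So again $\omega(F_i)\geq y_i$.
\end{itemize}

Let $(v',y')$ be the pair attached by Proposition~\ref{PropVal}(1) to $\omega$ and the binomials $F_i$, $i\in B\cup G$. Their exponent differences have the same linear relations as the $m_i$. The variables are short functionals, so $\sum_i(\mu_i\tilde a_i+\nu_i\tilde b_i)\leq\one$. Therefore
\[
|v'|+\Phi(y')\leq A(\omega)<\lambda\cdot y\leq\sum_{i\in E}\lambda_i\min\{\tilde a_i\cdot v',\tilde b_i\cdot v'\}+\lambda\cdot y'\leq|v'|+\lambda\cdot y'.
\]
By (\ref{EqLovasz}), some set $S=\{i\mid y'_i>c\}\subset B\cup G$ has $\lambda(S)>\rho(S)$.
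\end{proof}

\section{Computing lct at a point}\label{SecMain}

We use two standard results.
\begin{itemize}
\item Suppose that a rational polytope is defined by inequalities of polynomial size. Given a separation oracle, the ellipsoid method decides in polynomial time whether it is empty. Moreover, separation and linear optimization over it are polynomially equivalent \cite[Theorems 6.4.1 and 6.4.9]{GLS}.
\item Given nonzero elements $\gamma_i$ of a number field and integers $N_i$ in binary, one can decide in polynomial time whether $\prod\gamma_i^{N_i}=1$ \cite{Ge}. The field is given by the minimal polynomial of a primitive element.
\end{itemize}

\begin{Proposition}\label{PropSep}
Let the $c_i$ and $P$ be defined over a number field. Given rational $\mu,\nu\geq0$ satisfying {\rm(\ref{EqNewton})}, one can find a violated set, or decide that there is none, in polynomial time.
\end{Proposition}

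\begin{proof}
Compute $E$, $M_l$, $\delta_l$ and $X_l$ as above. For a circuit $C\subset E$, with primitive integer relation $\sum n_i\bar m_i=0$, put $c_C=\prod c_i^{n_i}$ and $m_C=\sum n_im'_i$. Consider pairs $(C,J)$ in which $J\subset\bigsqcup X_l$ restricts to a basis of $L_C^*$. Let $\Omega$ be the polytope of all
\[
(y,t,s)\in[0,1]^E\times[0,1]^{l_0}\times[0,n]
\]
satisfying (\ref{EqLevel}) and
\begin{align}
\lambda\cdot y&\geq s+\textstyle\sum_l\delta_lt_l+1/D,\label{EqObj}\\
y(C)-t(J)&\leq0\qquad\text{if }c_C\neq1,\label{EqCut1}\\
\textstyle\sum_{a=1}^q\big(y(C^a)-t(J^a)\big)&\leq s\qquad\text{if }m_{C^1},\ldots,m_{C^q}\text{ are independent}.\label{EqCut2}
\end{align}
All these inequalities have polynomial size.

\emph{If a violated set exists, then $\Omega\neq\emptyset$.} Take a minimal one $S$. It is heavy and contained in $E$, by \ref{Reduction}. Set $y=\one_S$ and $s=\rho(S)-\bar\rho(S)$. Set $t_l=1$ if $L_S\not\subset M_l$, and $t_l=0$ otherwise. Then (\ref{EqLevel}) holds, and (\ref{EqObj}) follows from (\ref{EqLinear}).

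Functionals of level $0$ vanish on $L_S$, so $t(J)\geq\dim(L_S\cap L_C)$. Hence $y(C)-t(J)$ is at most $1$, and is at most $0$ unless $C\subset S$. If $C\subset S$, then $c_C=1$ by admissibility, and $(0,m_C)$ lies in the $s$-dimensional kernel of the projection from the span of $(m_i)_{i\in S}$ to $L_S$. This gives (\ref{EqCut1}) and (\ref{EqCut2}).

\emph{From any rational point $(y,t,s)$ we can compute either an inequality of $\Omega$ which fails at it, or a violated set.} First check the bounds, (\ref{EqLevel}) and (\ref{EqObj}). If they hold, run the procedure of Definition~\ref{DefProc}. Hypothesis (1) of Proposition~\ref{PropRound} holds by (\ref{EqBudget}). Check hypothesis (2) directly, and hypothesis (3) by the greedy algorithm. A failure gives a failed inequality (\ref{EqCut1}) or (\ref{EqCut2}). If both hold, we find a violated set by minimizing the submodular function $\rho-\lambda$ over the subsets of $B\cup G$. The coefficients enter only in the tests $\hat c_i=1$. These concern products of powers of the original coefficients and the coordinates of $P$, with exponents of polynomial size.

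Run the ellipsoid method for $\Omega$ with this routine as oracle, and stop as soon as a violated set appears. If none appears, every query has received a correct separating inequality. The method then ends by certifying that $\Omega=\emptyset$, so there is no violated set.
\end{proof}

\begin{Theorem}\label{ThMain}
There is a deterministic polynomial time algorithm which, given monomials and binomials $f_1,\ldots,f_r$ and a point $P$ over a number field, computes $\lct_P\langle f_1,\ldots,f_r\rangle$.
\end{Theorem}

\begin{proof}
Use \cite{Ge} to test whether all $f_i$ vanish at $P$. If not, the threshold is $\infty$. Otherwise it is the value of the linear program of Theorem~\ref{ThFormula}(2). Nonnegativity and (\ref{EqNewton}) are checked directly. When they hold, Proposition~\ref{PropSep} separates the remaining inequalities $\lambda(S)\leq\rho(S)$. So the program can be solved in polynomial time.
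\end{proof}

The same proof works over any field of characteristic zero, given an oracle which decides whether a product of powers of the input constants equals $1$.

\begin{Corollary}\label{CorGraded}
If the $f_i$ are homogeneous for some positive weights, then $\lct(W,\fa)$ can be computed in polynomial time.
\end{Corollary}

\begin{proof}
Every nonempty $Z_S$ has the origin in its closure. So $\lct(W,\fa)=\lct_0(\fa)$, by Theorem~\ref{ThFormula}(1).
\end{proof}

\begin{Proposition}\label{PropCharp}
Let $p>0$. Suppose that $\fa$ vanishes at $P$ and that $E_0$ is admissible at $P$, as happens for a toric ideal at every point of its variety. Then $\lct_P(\fa)$ can be computed in polynomial time from $p$, the exponents and the support of $P$.
\end{Proposition}

\begin{proof}
Condition (\ref{EqRank}) says that $\lambda|_{E_0}$ lies in the polytope of nonnegative vectors dominated by a convex combination of the $\beta^I$. Its vertices have polynomial size. The greedy choice in Lemma~\ref{LemGreedy} optimizes any linear function over it in polynomial time. So we can separate over it, and hence solve the program of Theorem~\ref{ThFormula}(2).
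\end{proof}

\section{Hardness and examples}\label{SecEx}

\begin{Theorem}\label{ThNP}
Fix the characteristic. Given a rational number $t$ and an ideal $\fa$ generated by monomials and differences of monomials, it is NP-complete to decide whether $\lct(W,\fa)\leq t$. This remains true for generators of degree two.
\end{Theorem}

\begin{proof}
All $Z_S$ contain $(1,\ldots,1)$. So a pair $(v,y)$ with $\supp y\subset E_0$ is admissible at some point exactly when $m_i\cdot v=0$ on $\supp y$. The minimum in Theorem~\ref{ThFormula}(1) is attained at a pair of polynomial size, and Lemma~\ref{LemGreedy} evaluates $\Phi$. Thus the problem is in NP.

For a graph on $N$ vertices, take the ideal generated by
\[
x_j^2-x_j,\quad z_jx_j-z_j\quad(j\text{ a vertex}),\qquad x_jx_l\quad(jl\text{ an edge}).
\]
At each of its zeros, $x=\one_I$ for an independent set $I$. Near that zero the ideal is generated by all the $x_j-(\one_I)_j$ and by the $z_j$ with $j\notin I$. So the local threshold is $2N-|I|$. The global threshold therefore determines the largest size of an independent set, which is NP-hard to compute \cite{Kar}.
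\end{proof}

\begin{Example}
The ideal $\langle z_1x-z_1,\ z_2x-z_2\rangle$ has threshold $2$ at the origin and global threshold $1$. Both generators vanish along $x=1$, but the set $\{1,2\}$ is not admissible at the origin. So the equality of these two thresholds, stated in \cite[Remark 5.8]{BE}, needs a hypothesis such as the one in Corollary~\ref{CorGraded}.
\end{Example}

\begin{Example}
Let $p=0$ and $P=0$. Following \cite[Example 6.6]{BE}, take $c=\pm1$ and the generators
\[
x_4(x_2^2-x_1x_3),\quad x_5(x_2^2-c\,x_1x_3),\quad x_4(x_1^3-x_3^2),\quad x_5(x_1^3-x_3^2).
\]
Pairing (\ref{EqNewton}) with $(4,5,6,0,0)$ gives $10(\lambda_1+\lambda_2)+12(\lambda_3+\lambda_4)\leq15$. For $c=-1$ the set $\{1,2\}$ is not admissible, and the optimum $3/2$ is attained at $\lambda=(\frac34,\frac34,0,0)$. For $c=1$ this set is violated at that point. With the inequality $\lambda_1+\lambda_2\leq1$, the optimum is $17/12$, attained at $\lambda=(\frac12,\frac12,\frac5{24},\frac5{24})$. These are the values obtained in \cite{BE} from a list of $177$ rays.
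\end{Example}

\begin{Example}
Let $\fa=\langle x_1^2-x_2^2,\ x_3^2(x_1-x_2)\rangle$ and $P=0$. Condition (\ref{EqNewton}) amounts to $2\lambda_1+\lambda_2\leq2$ and $2\lambda_2\leq1$. Since $m_1=2m_2$, we have $\Phi(y)=\max\{|2|_p\,y_1,\ y_2\}$. For $p\neq2$, condition (\ref{EqRank}) is $\lambda_1+\lambda_2\leq1$, and the threshold is $1$. For $p=2$ it is $2\lambda_1+\lambda_2\leq1$, and the threshold is $3/4$. So the formula of characteristic zero does not carry over unchanged.
\end{Example}

\end{document}
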